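\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb,latexsym,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{fact}[thm]{Fact}

\def\res{\upharpoonright}
\def\name{\mathring}
\def\bb{\mathbb}
\def\cal{\mathcal}
\def\Cohen{\textsf{Cohen}}
\def\Random{\textsf{Random}}
\def\dom{\textsf{dom}}
\def\add{\textsf{add}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\Pow{\mathcal{P}}

\begin{document}

\title{A converse to Solovay's theorem on real valued measurable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that if $\kappa$ is atomlessly measurable and $\theta < \kappa$, then there is an inner model $W$ in which $\kappa$ is measurable and such that every subset of $\theta$ lies in a random extension of $W$. In fact, $\Pow(\theta)$ is exactly the power set of $\theta$ in a Solovay model over $W$. By a result of Gitik and Shelah, this cannot be extended to $\theta = \kappa$. The method also applies to category, and we answer the three closing questions of Kumar and Raghavan on supersaturated ideals.
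\end{abstract}

\maketitle

\section{Introduction}

Solovay \cite{Sol} proved that a measurable cardinal $\kappa$ remains real valued measurable after adding $\kappa$ random reals, and that every real valued measurable cardinal is measurable in an inner model. His inner model need not bear any relation to the reals of $V$. Problem P1 in \cite{Fr} asks if the two constructions can be made inverse to each other.

\begin{ques}[Fremlin]
\label{q11}
Suppose $\kappa$ is real valued measurable. Must there be an inner model $W$ in which $\kappa$ is measurable, and some $G \in V$ generic over $W$ for a measure algebra, such that $\Pow(\kappa) \subseteq W[G]$?
\end{ques}

Gitik and Shelah \cite{GS2} showed that the answer is no. In their model, whenever $\kappa$ is measurable in an inner model $W$, no member of $V$ is $\Random_{\kappa}$-generic over $W$. Another model that differs from Solovay's was built in \cite{FGS}, and one for category in \cite{GrS}. This left the broader problem, stressed in \cite{FGS}, of deciding how much of Solovay's model is inherent in real valued measurability. Our main result says that, for subsets of any fixed cardinal below $\kappa$, all of it is.

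\begin{thm}
\label{t12}
Suppose $\kappa$ is atomlessly measurable and $\theta < \kappa$ is an infinite cardinal. Then there is an inner model $W$ for which the following hold.
\begin{itemize}
\item[(1)] $\kappa$ is measurable in $W$.
\item[(2)] For every $x \subseteq \theta$, there exists $r \in 2^{\theta}$ (in $V$) such that $r$ is $\Random_{\theta}$-generic over $W$ and $x \in W[r]$.
\item[(3)] In a forcing extension of $V$, there is a $\Random_{\kappa}$-generic $G$ over $W$ such that $\Pow(\theta)^V = \Pow(\theta)^{W[G]}$.
\end{itemize}
\end{thm}

So $V$ has the same $H(\theta^+)$ and the same $L(\Pow(\theta))$ as the Solovay model $W[G]$. Note that a single $W$ works for all $x$, although $W$ has fewer than $\kappa$ subsets of $\theta$. There is no assumption on cardinal arithmetic. The model of Gitik and Shelah shows that the theorem is sharp in two ways: Clause (2) can fail for $\theta = \kappa$, and in Clause (3) we cannot require $G \in V$.

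It is known that suitable statements can be transferred from a random extension of $V$ to $V$ itself, see \cite{GS1, HK}. Such arguments do not supply a small ground model, since in the generic ultrapower the role of $W$ is played by $V$. When $2^{\theta} = \kappa$, the set $\Pow(\theta)^V$ belongs to the generic ultrapower and one can reflect it. This is not possible when $2^{\theta} > \kappa$. We show instead, in Section \ref{s2}, that the distribution of any $\kappa$-sequence in $2^{\theta}$ can be predicted from one of its initial segments, up to absolute continuity and fewer than $\kappa$ guesses. The argument works equally well for category (Theorem \ref{t31}).

Here are two applications. The first answers the question in \cite[544Z]{Fr5} about the least size of a non-null subset of $2^{\kappa}$. The second determines which Borel cardinal characteristics lie below $\kappa$.

\begin{thm}
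\label{t13}
Suppose $\kappa$ is atomlessly measurable.
\begin{itemize}
\item[(1)] There is a subset of $2^{\kappa}$ of size $\aleph_1$ that meets every null set in a countable set.
\item[(2)] Let $\theta < \kappa$ be infinite and let $\cal{F}$ be any family of Baire subsets of $2^{\theta}$. Then fewer than $\kappa$ members of $\cal{F}$ cover $2^{\theta}$ iff no Baire probability measure on $2^{\theta}$ vanishes on all members of $\cal{F}$.
\end{itemize}
\end{thm}

The prediction argument also bears on the following notion from \cite{KR1, KR2}.

\begin{defn}
\label{d14}
A $\sigma$-ideal $\I$ is supersaturated iff any fewer than $\add(\I)$ many $\I$-positive sets are all met by one countable set.
\end{defn}

Kumar and Raghavan \cite{KR2} proved that $\sigma$-linked and random forcings preserve supersaturation and that some ccc forcings destroy it. They asked if supersaturation is determined by the quotient algebra, if it follows from having a Cohen quotient, and if $\sigma$-finite-cc forcings preserve it. In Section \ref{s4}, we show that all three answers are positive.

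\begin{thm}
\label{t15}
Suppose $\kappa$ is uncountable and $\I$ is a $\kappa$-complete $\omega_1$-saturated ideal on $\kappa$.
\begin{itemize}
\item[(1)] $\I$ is supersaturated iff for every $\theta < \kappa$, every $\sigma$-ideal on $\theta$ is $\sigma$-generated by fewer than $\kappa$ sets. So the supersaturation of $\I$ depends only on $\kappa$.
\item[(2)] If $\Pow(\kappa)/\I$ is a Cohen algebra or a measure algebra, then $\I$ is supersaturated.
\item[(3)] If $\I$ is supersaturated, then it generates a supersaturated ideal in every $\sigma$-finite-cc forcing extension.
\end{itemize}
\end{thm}

The measure case of Clause (2) is Problem EG(h) of Fremlin, as quoted in \cite{KR2}. \\

\textbf{Notation}: Ideals on $\kappa$ are proper and contain all singletons. We write $\I^+$ for $\Pow(\kappa) \setminus \I$, and ``almost all $\alpha$'' means all $\alpha$ outside a set in $\I$. A cardinal $\kappa$ is atomlessly measurable iff there is an atomless $\kappa$-additive probability measure on $\Pow(\kappa)$. The Baire subsets of $2^S$ form the $\sigma$-algebra generated by the clopen sets, so each of them is supported on a countable subset of $S$. A map is Baire iff preimages of Baire sets are Baire. The usual product measure on $2^S$ is denoted by $\mu$. $\Random_S$ and $\Cohen_S$ are the algebras of Baire subsets of $2^S$ modulo null sets and modulo meager sets. For $C \subseteq X \times Y$, $C_x$ and $C^y$ denote the sections of $C$.

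\section{Predicting the law of a sequence}
\label{s2}

We treat measure and category together. Fix one of the two meanings ``null'' and ``meager'' for the word \emph{small}, and let $\bb{B}_S$ be $\Random_S$ or $\Cohen_S$ accordingly. In both cases we use the name Fubini for the following fact: If $C \subseteq 2^S \times 2^{S'}$ is Baire, then $\{s : C_s \text{ is not small}\}$ is Baire, and this set is small iff $C$ is small.

Throughout this section, $\kappa$ is uncountable, $\I$ is a $\kappa$-complete ideal on $\kappa$, $\Pow(\kappa)/\I \cong \bb{B}_{\lambda}$ for some infinite $\lambda$, and $\theta < \kappa$ is an infinite cardinal. Since $\I$ is $\omega_1$-saturated, $\kappa$ is weakly inaccessible and the following holds.

\begin{itemize}
\item[(A)] If $\gamma < \kappa$ and $f: \kappa \to \gamma$, then there is a countable set that contains $f(\alpha)$ for almost all $\alpha$.
\end{itemize}

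For each $\xi < \lambda$, choose a subset of $\kappa$ that corresponds to $\{u \in 2^{\lambda}: u(\xi) = 1\}$ under the isomorphism. Define $\varphi: \kappa \to 2^{\lambda}$ by $\varphi(\alpha)(\xi) = 1$ iff $\alpha$ belongs to the $\xi$th set. Then $B \mapsto \varphi^{-1}[B]$ induces the isomorphism, so we have the following.

\begin{itemize}
\item[(B)] A Baire set $B \subseteq 2^{\lambda}$ is small iff $\varphi^{-1}[B] \in \I$. Every subset of $\kappa$ agrees modulo $\I$ with some $\varphi^{-1}[B]$. Hence, by $\kappa$-completeness, for every $z: \kappa \to 2^{\theta}$ there is a Baire map $F: 2^{\lambda} \to 2^{\theta}$ with $z_{\alpha} = F(\varphi(\alpha))$ for almost all $\alpha$.
\end{itemize}

\begin{fact}[Gitik and Shelah \cite{GS1}]
\label{f21}
$\lambda > \kappa$.
\end{fact}

Taking preimages under $\alpha \mapsto \varphi(\alpha) \res \theta$, it follows that $2^{\theta}$ cannot be covered by fewer than $\kappa$ small Baire sets.

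\begin{defn}
\label{d22}
A law on $2^{\theta}$ is a family of the form
$$\J = \{E \subseteq 2^{\theta} : E \text{ is Baire and } D \cap F^{-1}[E] \text{ is small}\}$$
where $D \subseteq 2^S$ is a Baire set that is not small and $F: 2^S \to 2^{\theta}$ is Baire. Two laws are orthogonal iff some member of one has its complement in the other. A law charges $T \subseteq 2^{\theta}$ iff none of its members contains $T$.
\end{defn}

Since $D$ and $F$ depend on at most $\theta$ coordinates, we can always take $S = \theta$. Every law is a proper ccc $\sigma$-ideal of Baire sets. For $z: \kappa \to 2^{\theta}$ and $Q \in \I^+$, it follows from (B) that
$$\J(z, Q) = \{E \subseteq 2^{\theta}: E \text{ is Baire and } \{\alpha \in Q: z_{\alpha} \in E\} \in \I\}$$
is a law. Given laws $\J$ and $\J'$, let $K(\J, \J')$ be the union of a maximal disjoint subfamily of $\J \setminus \J'$. This subfamily is countable, so
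\begin{equation}
\label{e1}
K(\J, \J') \in \J \quad \text{and} \quad (\forall E \in \J)\big(E \setminus K(\J, \J') \in \J'\big).
\end{equation}

By Lemma \ref{l26} below, for every $T \in [2^{\theta}]^{< \kappa}$ there is a maximal family $\Lambda(T)$ of pairwise orthogonal laws that charge $T$, and $|\Lambda(T)| < \kappa$. Fix such a family for each $T$. The aim of this section is to prove the following.

\begin{thm}
\label{t23}
Suppose $z: \kappa \to 2^{\theta}$ and $Q \in \I^+$. Then there are $\gamma < \kappa$, $\J \in \Lambda(\{z_{\alpha}: \alpha < \gamma\})$ and an $\I$-positive $Q' \subseteq Q$ such that $\J \subseteq \J(z, Q')$.
\end{thm}

\begin{lem}
\label{l24}
For every sequence $\langle E_{\alpha}: \alpha < \kappa \rangle$ of Baire subsets of $2^{\theta}$, there is a Baire $C \subseteq 2^{\lambda} \times 2^{\theta}$ such that $E_{\alpha} = C_{\varphi(\alpha)}$ for almost all $\alpha$.
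\end{lem}

\begin{proof}
Enumerate a countable support of each $E_{\alpha}$ in type $\omega$. Applying (A) to each coordinate of these enumerations and to the Borel ranks, we get a countably infinite $s \subseteq \theta$ and $\rho < \omega_1$ such that almost every $E_{\alpha}$ is the preimage of a $\mathbf{\Sigma}^0_{\rho}$ subset of $2^s$. Let $U \subseteq 2^{\omega} \times 2^s$ be a universal $\mathbf{\Sigma}^0_{\rho}$ set. For these $\alpha$, choose $e_{\alpha} \in 2^{\omega}$ with $E_{\alpha} = \{t : (e_{\alpha}, t \res s) \in U\}$. By (B), there is a Baire $H: 2^{\lambda} \to 2^{\omega}$ with $e_{\alpha} = H(\varphi(\alpha))$ for almost all $\alpha$. Put $C = \{(u, t): (H(u), t \res s) \in U\}$.
\end{proof}

The first clause of the next lemma is a form of Kunen's Fubini inequality, see \cite[543C]{Fr5}.

\begin{lem}
\label{l25}
\hfill
\begin{itemize}
\item[(1)] Suppose $\J$ is a law and $E_{\alpha} \in \J$ for almost all $\alpha$. Then the set $E_{\star} = \{t \in 2^{\theta}: \{\alpha: t \in E_{\alpha}\} \in \I^+\}$ is in $\J$.
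\item[(2)] Suppose $\J_{\alpha}$ is a law for each $\alpha < \kappa$. Then their average, defined to be $\{E : E \in \J_{\alpha} \text{ for almost all } \alpha\}$, is a law.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $D, F$ define $\J$ and let $C$ be as in Lemma \ref{l24}. By (B), $E_{\star}$ is the set of $t$ for which $C^t$ is not small, so $E_{\star}$ is Baire. Put $C' = \{(u, s): s \in D \wedge (u, F(s)) \in C\}$. For almost all $\alpha$, the section $C'_{\varphi(\alpha)} = D \cap F^{-1}[E_{\alpha}]$ is small. By (B) and Fubini, $C'$ is small. Applying Fubini in the other direction, $D \cap F^{-1}[E_{\star}]$ is small. \\

(2) Let $D_{\alpha} \subseteq 2^{\theta}$ and $F_{\alpha}: 2^{\theta} \to 2^{\theta}$ define $\J_{\alpha}$. Apply Lemma \ref{l24} to the sets $D_{\alpha}$ and, for each $i < \theta$, to the sets $\{s: F_{\alpha}(s)(i) = 1\}$. As $\theta < \kappa$, we get a Baire $D \subseteq 2^{\lambda} \times 2^{\theta}$ and a Baire $F: 2^{\lambda} \times 2^{\theta} \to 2^{\theta}$ such that for almost all $\alpha$, $D_{\alpha} = D_{\varphi(\alpha)}$ and $F_{\alpha} = F(\varphi(\alpha), \cdot)$. By (B) and Fubini, for Baire $E$, the set $D \cap F^{-1}[E]$ is small iff $E \in \J_{\alpha}$ for almost all $\alpha$. In particular, $D$ is not small. So $D, F$ define the average.
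\end{proof}

\begin{lem}
\label{l26}
Suppose $T \subseteq 2^{\theta}$ and $|T| < \kappa$. Then every family of pairwise orthogonal laws that charge $T$ has size less than $\kappa$.
\end{lem}

\begin{proof}
Towards a contradiction, suppose $\langle \J_{\alpha}: \alpha < \kappa \rangle$ are pairwise orthogonal and charge $T$. Let $\J$ be their average and put $P_{\alpha} = 2^{\theta} \setminus K(\J_{\alpha}, \J)$. Given $\alpha \neq \beta$, choose $E \in \J_{\alpha}$ whose complement is in $\J_{\beta}$. By (\ref{e1}), both $P_{\alpha} \cap E$ and $P_{\beta} \setminus E$ are in $\J$. Hence $P_{\alpha} \cap P_{\beta} \in \J$. Since $\J$ is ccc, $P_{\alpha} \in \J$ for all but countably many $\alpha$.

By Lemma \ref{l25}(1), the set $P_{\star} = \{t: \{\alpha: t \in P_{\alpha}\} \in \I^+\}$ is in $\J$. This means that $P_{\star} \in \J_{\alpha}$ for almost all $\alpha$. Each $t \in T \setminus P_{\star}$ is outside $P_{\alpha}$ for almost all $\alpha$. As $|T| < \kappa$, we can choose one $\alpha$ such that $P_{\star} \in \J_{\alpha}$ and $P_{\alpha} \cap (T \setminus P_{\star}) = \emptyset$. But now $T \subseteq P_{\star} \cup K(\J_{\alpha}, \J) \in \J_{\alpha}$, so $\J_{\alpha}$ does not charge $T$.
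\end{proof}

\textbf{Proof of Theorem \ref{t23}}: Put $T_{\gamma} = \{z_{\alpha}: \alpha < \gamma\}$ and $\J' = \J(z, Q)$. We first check that $\J'$ charges some $T_{\gamma}$. Otherwise, for each $\gamma < \kappa$ there is $E_{\gamma} \in \J'$ containing $T_{\gamma}$. The set $E_{\star}$ of Lemma \ref{l25}(1) then belongs to $\J'$ and contains every $z_{\alpha}$, which is impossible since $Q \in \I^+$.

Fix such a $\gamma$. No law is orthogonal to itself, so by the maximality of $\Lambda(T_{\gamma})$, some $\J \in \Lambda(T_{\gamma})$ is not orthogonal to $\J'$. Put $K = K(\J, \J')$. Since $K \in \J$, its complement is not in $\J'$. So $Q' = \{\alpha \in Q: z_{\alpha} \notin K\}$ is $\I$-positive. For every $E \in \J$, we have $E \setminus K \in \J'$ and hence $E \in \J(z, Q')$. \qed

\section{One inner model suffices for all subsets of $\theta$}
\label{s3}

We keep the assumptions of Section \ref{s2} and assume in addition that $\I$ is normal. Theorem \ref{t12} will be derived from the following result, which holds for both measure and category.

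\begin{thm}
\label{t31}
There is a bounded $a \subseteq \kappa$ such that $\kappa$ is measurable in $W = L[a, \I]$ and every $x \in 2^{\theta}$ is generic over $W$ for a complete subalgebra of $(\bb{B}_{\theta})^W$.
\end{thm}

We need two classical results about normal $\omega_1$-saturated ideals. See \cite{Sol}, \cite[Chapter 22]{Jech} or \cite[\S 541]{Fr5}.

\begin{fact}[Solovay]
\label{f32}
Almost all $\alpha < \kappa$ are regular. If $|Y| < \kappa$ and $f: [\kappa]^{< \omega} \to Y$, then there is $H \subseteq \kappa$ such that $\kappa \setminus H \in \I$ and $f$ takes only countably many values on $[H]^{< \omega}$.
\end{fact}

The next lemma uses the Skolem hull argument by which Solovay, following Silver, analyzed $L[\I]$. We include the proof because we need Clause (2).

\begin{lem}
\label{l33}
Suppose $a$ is a bounded subset of $\kappa$.
\begin{itemize}
\item[(1)] For every $\gamma < \kappa$, $|\Pow(\gamma) \cap L[a, \I]| < \kappa$. Moreover, $\kappa$ is measurable in $L[a, \I]$.
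\item[(2)] Suppose $\theta < \delta < \kappa$, $\delta$ is regular and $a \subseteq \delta$. Then every subset of $\theta$ in $L[a, \I]$ belongs to $L[a \cap \beta, \I]$ for some $\beta < \delta$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose $\gamma < \kappa$ is infinite, $e \in L[a, \I]$ and $|Y| < \kappa$. Choose a limit $\eta > \kappa$ with $e \in L_{\eta}[a, \I]$ and fix Skolem functions for $L_{\eta}[a, \I]$ with predicates for $a$ and $\I$. By Fact \ref{f32} and $\kappa$-completeness, there is $H \subseteq \kappa$ with $\kappa \setminus H \in \I$ such that each Skolem term with parameters from $\gamma \cup \{\gamma, \kappa, e\}$ takes only countably many values in $Y$ on tuples from $H$. For infinite $\beta \leq \gamma$, let $X_{\beta}$ be the Skolem hull of $H \cup \beta \cup \{\gamma, \kappa, e\}$. Then $|X_{\beta} \cap Y| \leq |\beta|$.

Let $\pi$ be the transitive collapse of $X_{\beta}$. Then $\pi(\kappa) = \kappa$. Since $\pi$ is injective and $\I$ is normal, $\pi(\alpha) = \alpha$ for almost all $\alpha$. So every $Z \in X_{\beta} \cap \Pow(\kappa)$ agrees with $\pi(Z)$ modulo $\I$. Hence for some $\eta'$,
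$$\pi[X_{\beta}] = L_{\eta'}[\pi[a \cap X_{\beta}], \I].$$

(1) We can assume that $\gamma$ is an infinite cardinal and $a \subseteq \gamma$. Suppose $L[a, \I]$ has more than $\gamma^+$ subsets of $\gamma$. Choose $e \subseteq \gamma$ whose set $Y$ of predecessors in $\Pow(\gamma)$, under the canonical well-ordering of $L[a, \I]$, has size $\gamma^+$. The collapse of $X_{\gamma}$ is $L_{\eta'}[a, \I]$. It contains $e$ and therefore includes $Y$. As $\pi$ fixes $\gamma$ and its subsets, $Y \subseteq X_{\gamma}$. This contradicts $|X_{\gamma} \cap Y| \leq \gamma$. So $\kappa$ is inaccessible in $L[a, \I]$, where it carries the $\kappa$-complete $\omega_1^V$-saturated ideal $\I \cap L[a, \I]$. By Tarski's theorem, such an ideal has an atom. \\

(2) Let $e \subseteq \theta$ be in $L[a, \I]$ and take $\gamma = Y = \delta$. The sets $X_{\beta} \cap \delta$, for $\beta < \delta$, increase continuously and have size less than $\delta$. So there is $\beta \in (\theta, \delta)$ with $X_{\beta} \cap \delta = \beta$. Then $e = \pi(e) \in L_{\eta'}[a \cap \beta, \I]$.
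\end{proof}

Baire subsets of $2^{\theta}$, and pairs $D, F$ as in Definition \ref{d22} with $S = \theta$, can be coded by subsets of $\theta$ in the usual way. Whether a coded set belongs to a coded law is absolute for inner models containing the codes.

\begin{defn}
\label{d34}
Let $W$ be an inner model. We say that $x \in 2^{\theta}$ is good over $W$ iff there is a law $\J$ coded in $W$ such that $x$ belongs to no member of $\J$ that is coded in $W$.
\end{defn}

In this case, the $W$-coded Baire sets containing $x$ determine a $W$-generic filter on the algebra of Baire sets modulo $\J$, because maximal antichains in this algebra are countable. In $W$, the map $E \mapsto D \cap F^{-1}[E]$ embeds this algebra completely into the part of $\bb{B}_{\theta}$ below $D$, which is isomorphic to $\bb{B}_{\theta}$. In the measure case, $x$ is random over $W$ for a Baire probability measure coded in $W$. \\

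\textbf{Proof of Theorem \ref{t31}}: By Lemma \ref{l33}(1), it is enough to find a bounded $a \subseteq \kappa$ such that every $x \in 2^{\theta}$ is good over $L[a, \I]$. Suppose there is no such $a$. Recursively choose $\langle (\delta_{\alpha}, a_{\alpha}, z_{\alpha}): \alpha < \kappa \rangle$ as follows.

\begin{itemize}
\item[(a)] $\langle \delta_{\alpha}: \alpha < \kappa \rangle$ is strictly increasing and continuous in $\kappa$, $a_{\alpha} \subseteq \delta_{\alpha}$, and $a_{\beta} = a_{\alpha} \cap \delta_{\beta}$ for $\beta < \alpha$.
\item[(b)] $z_{\alpha} \in 2^{\theta}$ is not good over $L[a_{\alpha}, \I]$.
\item[(c)] Every law in $\Lambda(\{z_{\beta}: \beta < \alpha\})$ has a code in $L[a_{\alpha + 1}]$.
\end{itemize}

For (c), we write the fewer than $\kappa$ required codes into consecutive blocks of length $\theta$ above $\delta_{\alpha}$. Put $A = \bigcup_{\alpha < \kappa} a_{\alpha}$. By Theorem \ref{t23}, there are $\gamma < \kappa$, a law $\J$ coded in $L[a_{\gamma + 1}]$ and $Q \in \I^+$ such that $\J \subseteq \J(z, Q)$. After removing a set in $\I$ from $Q$, we can assume that every $\alpha \in Q$ is regular, $\alpha > \max(\gamma, \theta)$ and $\delta_{\alpha} = \alpha$.

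Let $\alpha \in Q$. Then $a_{\alpha} = A \cap \alpha$ and $\J$ is coded in $L[A \cap \alpha, \I]$. By (b), this model contains a code $e_{\alpha} \subseteq \theta$ for a member of $\J$ that contains $z_{\alpha}$. By Lemma \ref{l33}(2), $e_{\alpha} \in L[A \cap \beta_{\alpha}, \I]$ for some $\beta_{\alpha} < \alpha$. Since $\I$ is normal, $\beta_{\alpha}$ has a constant value $\beta$ on a positive subset of $Q$. As $L[A \cap \beta, \I]$ has fewer than $\kappa$ subsets of $\theta$, $e_{\alpha}$ is constant on a smaller positive set. So one member of $\J$ contains $z_{\alpha}$ for positively many $\alpha \in Q$. This contradicts $\J \subseteq \J(z, Q)$. \qed \\

For the rest of this section, $\kappa$ is atomlessly measurable and small means null. By \cite{Sol}, there is a normal witnessing measure on $\kappa$, and it is atomless since $\kappa \leq 2^{\aleph_0}$. Using Maharam's theorem, restrict it to a set on which its measure algebra is homogeneous. The null ideal $\I$ of this restriction satisfies our assumptions. Let $W$ be as in the proof of Theorem \ref{t31}.

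For any $x \in 2^{\theta}$, $W[x]$ is an extension of $W$ by a forcing of size less than $\kappa$, so it has fewer than $\kappa$ subsets of $\theta$. By the remark after Fact \ref{f21}, we get the following.

\begin{itemize}
\item[(C)] For every $x \in 2^{\theta}$, some $s \in 2^{\theta}$ is random over $W[x]$.
\end{itemize}

\begin{lem}
\label{l35}
Suppose $S \subseteq S'$ are in $W$ and $W \models |S| \leq \theta = |S' \setminus S|$. Suppose $r \in 2^S$ is random over $W$ and $y \subseteq \theta$. Then there is $r' \in 2^{S'}$ such that $r \subseteq r'$, $r'$ is random over $W$ and $y \in W[r']$.
\end{lem}

\begin{proof}
Using a pairing function from $W$, code $(r, y)$ by some $x \in 2^{\theta}$. Then $W[x]$ is an extension of $W$ by a measure algebra that is generated by $\theta$ elements, and $W[r]$ is the extension by one of its complete subalgebras. The quotient $\bb{A} \in W[r]$ is again a measure algebra, the measure being given by conditional expectation, and it has Maharam type at most $\theta$.

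By (C), choose $s \in 2^{\theta}$ random over $W[x]$. Then $W[x][s]$ is an extension of $W[r]$ by the measure algebra product of $\bb{A}$ and $\Random_{\theta}$. This product is homogeneous of type $\theta$, so by Maharam's theorem it is isomorphic in $W[r]$ to $\Random_{S' \setminus S}$. Hence $W[x][s] = W[r][s']$ for some $s' \in 2^{S' \setminus S}$ random over $W[r]$. Put $r' = r \cup s'$.
\end{proof}

\textbf{Proof of Theorem \ref{t12}}: Clause (1) holds by Theorem \ref{t31}, and Clause (2) is Lemma \ref{l35} for $S = \emptyset$ and $S' = \theta$.

For Clause (3), collapse $2^{\kappa}$ to $\omega$. In the extension, let $\langle y_n: n < \omega \rangle$ list $\Pow(\theta)^V$ and let $\langle Z_n: n < \omega \rangle$ list $([\kappa]^{\leq \theta})^W$. Start with $S_0 = r_0 = \emptyset$. Given $S_n$ and $r_n$, choose $S_{n+1} \subseteq \kappa$ in $W$ such that $S_n \cup Z_n \subseteq S_{n+1}$ and $W \models |S_{n+1} \setminus S_n| = \theta$. Apply Lemma \ref{l35} in $V$ to get $r_{n+1} \in 2^{S_{n+1}} \cap V$ that extends $r_n$, is random over $W$ and satisfies $y_n \in W[r_{n+1}]$.

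Put $G = \bigcup_{n < \omega} r_n \in 2^{\kappa}$. Every Baire null set coded in $W$ is supported on some $S_n$, so $G$ is $\Random_{\kappa}$-generic over $W$. Every $y_n$ is in $W[G]$. Conversely, by ccc, every subset of $\theta$ in $W[G]$ belongs to $W[G \res Z_n]$ for some $n$, and $W[G \res Z_n] \subseteq W[r_{n+1}] \subseteq V$. \qed \\

\textbf{Proof of Theorem \ref{t13}}: (1) Take $W$ as above for $\theta = \omega_1$. Since fewer than $\kappa$ null sets cannot cover $2^{\omega_1}$, we can recursively choose $r_{\alpha} \in 2^{\omega_1}$, for $\alpha < \kappa$, to be random over $W[r_{\beta_1}, \dots, r_{\beta_n}]$ for all $\beta_1, \dots, \beta_n < \alpha$. Then every finite tuple of $r_{\alpha}$'s with distinct indices is random over $W$. For $i < \omega_1$, define $x_i \in 2^{\kappa}$ by $x_i(\alpha) = r_{\alpha}(i)$. It is enough to show that each null $N \subseteq 2^{\kappa}$ contains $x_i$ for only countably many $i$.

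Fix a Borel set $U \subseteq 2^{\omega} \times 2^{\omega}$, with a recursive code, such that every section $U_y$ is null and every null set is contained in some $U_y$. Since $N$ is contained in a Baire null set, there are distinct $\alpha_n < \kappa$ and $y \in 2^{\omega}$ such that $x \in N$ implies $\langle x(\alpha_n): n < \omega \rangle \in U_y$. Consider the point
$$t = \big(\langle r_{\alpha_n}(i): n < \omega, i < \omega_1 \rangle, y\big) \in 2^{\omega \times \omega_1} \times 2^{\omega}.$$
As $t$ is good over $W$, it is random over $W$ for some Baire probability measure $\nu \in W$. For each $n$, the singular part of the marginal of $\nu$ on $2^{n \times \omega_1}$ is concentrated on a $\mu$-null Baire set, and we can choose the sequence of these sets in $W$. The corresponding projections of $t$ avoid all of them. So, after restricting $\nu$ to a positive set containing $t$, we can assume that all these marginals are absolutely continuous with respect to $\mu$.

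Work in $W$ with the probability measure $\nu$. Write $\mathbf{c}_i \in 2^{\omega}$ for the $i$th column of the first coordinate and $\mathbf{y}$ for the second coordinate. There is a countable set $C$ such that for every $n$, the density of the $n$th marginal depends only on $n \times C$. Hence the random variables $\mathbf{c}_i$, for $i \notin C$, are independent and have distribution $\mu$. For each clopen $O \subseteq 2^{\omega}$, the conditional probability of $\mathbf{y} \in O$ given $\langle \mathbf{c}_i: i \notin C \rangle$ depends on only countably many $\mathbf{c}_i$'s. Add all these indices to $C$ to get a countable set $C'$. For $i \notin C'$, $\mathbf{c}_i$ is independent of $\mathbf{y}$, and so the event $(\mathbf{y}, \mathbf{c}_i) \in U$ is $\nu$-null. Since $t$ avoids this event, $x_i \notin N$ for every $i \notin C'$. \\

(2) Suppose no Baire probability measure vanishes on all members of $\cal{F}$. By exhaustion, for each law $\J$ there is a countable $\cal{F}_{\J} \subseteq \cal{F}$ such that $2^{\theta} \setminus \bigcup \cal{F}_{\J} \in \J$. If $\cal{F}$ has no subcover of size less than $\kappa$, then we can recursively choose $z_{\alpha}$ outside $\bigcup \cal{F}_{\J}$ for all $\gamma \leq \alpha$ and $\J \in \Lambda(\{z_{\beta}: \beta < \gamma\})$. For any such $\J$, a tail of the sequence lies in one member of $\J$. This contradicts Theorem \ref{t23}.

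Conversely, by Maharam's theorem, every Baire probability measure on $2^{\theta}$ is the image of $\mu$ under a Baire map from $2^{\theta}$ to $2^{\theta}$. So fewer than $\kappa$ of its null sets cannot cover $2^{\theta}$. \qed

\section{Supersaturated ideals}
\label{s4}

We prove the three clauses of Theorem \ref{t15} in order. Normality is not needed here. \\

\textbf{Proof of Theorem \ref{t15}(1)}: Suppose $\I$ is supersaturated, $\theta < \kappa$ and some $\sigma$-ideal on $\theta$ is not $\sigma$-generated by fewer than $\kappa$ sets. Then there is a sequence $\langle x_{\alpha}: \alpha < \kappa \rangle$ of subsets of $\theta$ in which no term is covered by countably many earlier terms. Put $A_i = \{\alpha: i \in x_{\alpha}\}$ and choose a countable $X \subseteq \kappa$ that meets every positive $A_i$. Choose $\alpha > \sup(X)$ outside all those $A_i$ that are in $\I$. Then $x_{\alpha} \subseteq \bigcup_{\beta \in X} x_{\beta}$, which is a contradiction.

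For the converse, let $\theta < \kappa$ and $A_i \in \I^+$ for $i < \theta$. Put $x_{\alpha} = \{i: \alpha \in A_i\}$. The $\sigma$-ideal generated by the $x_{\alpha}$'s is $\sigma$-generated by fewer than $\kappa$ sets, and hence by $\{x_{\beta}: \beta < \gamma\}$ for some $\gamma < \kappa$. For each $\alpha$, choose a countable $c_{\alpha} \subseteq \gamma$ with $x_{\alpha} \subseteq \bigcup_{\beta \in c_{\alpha}} x_{\beta}$. Property (A) uses only saturation and completeness, and it gives a countable $X$ such that $c_{\alpha} \subseteq X$ for almost all $\alpha$. Given $i < \theta$, choose $\alpha \in A_i$ with $c_{\alpha} \subseteq X$. Then $i \in x_{\beta}$ for some $\beta \in X$. So $X$ meets $A_i$. \qed \\

This answers the first question of \cite{KR2}. Indeed, suppose $\I$ and $\I'$ are normal ideals on $\kappa$ with isomorphic quotients and $\I$ is supersaturated. If $\kappa = \omega_1$, there is nothing to prove. Otherwise both ideals are $\omega_1$-saturated, and Clause (1) shows that $\I'$ is supersaturated. \\

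For Clause (2), we return to the assumptions of Section \ref{s2}. Let $x, y: \kappa \to 2^{\theta}$, and identify $2^{\theta} \times 2^{\theta}$ with $2^{\theta}$. Let $\Pi$ be the family of Baire sets $E \subseteq 2^{\theta} \times 2^{\theta}$ such that for almost all $\alpha$, $\{\beta: (y_{\alpha}, x_{\beta}) \in E\} \in \I$. By Lemma \ref{l25}(2), $\Pi$ is a law. The next lemma says that the graph of a single function can imitate the product.

\begin{lem}
\label{l41}
Suppose $P \in \I^+$, $D \subseteq 2^{\theta} \times 2^{\theta}$ is Baire and $\{\beta: (y_{\alpha}, x_{\beta}) \in D\} \in \I^+$ for every $\alpha \in P$. Then there is $g: \kappa \to \kappa$ such that, letting $z_{\alpha} = (y_{\alpha}, x_{g(\alpha)})$, we have $z_{\alpha} \in D$ for all $\alpha \in P$, and $\Pi \subseteq \J(z, P)$.
\end{lem}

\begin{proof}
Define $g$ by recursion, writing $T_{\gamma} = \{z_{\alpha}: \alpha < \gamma\}$. For $\alpha \notin P$, put $g(\alpha) = 0$. For $\alpha \in P$, use $\kappa$-completeness to choose $g(\alpha)$ such that $z_{\alpha} \in D$ and $z_{\alpha} \notin K(\Pi, \J)$ whenever $\J \in \bigcup_{\gamma \leq \alpha} \Lambda(T_{\gamma})$ and $\{\beta: (y_{\alpha}, x_{\beta}) \in K(\Pi, \J)\} \in \I$.

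Suppose $E \in \Pi$ and $Q = \{\alpha \in P: z_{\alpha} \in E\}$ is positive. Get $\gamma$, $\J \in \Lambda(T_{\gamma})$ and $Q' \subseteq Q$ from Theorem \ref{t23} and put $K = K(\Pi, \J)$. By (\ref{e1}), $E \setminus K \in \J$, so $z_{\alpha} \in K$ for almost all $\alpha \in Q'$. But $K \in \Pi$, so the construction ensures that $z_{\alpha} \notin K$ for almost all $\alpha \in P$. This is a contradiction.
\end{proof}

\begin{lem}
\label{l42}
There is a countable family $\cal{G}$ of functions from $\kappa$ to $\kappa$ such that for every Baire $E \notin \Pi$, some $g \in \cal{G}$ satisfies $\{\alpha: (y_{\alpha}, x_{g(\alpha)}) \in E\} \in \I^+$.
\end{lem}

\begin{proof}
Given a Baire $D \notin \Pi$, let $P$ be the set of $\alpha$ for which $\{\beta: (y_{\alpha}, x_{\beta}) \in D\}$ is positive. Get $g$ and $z$ from Lemma \ref{l41}. Put $\J = \J(z, P)$ and let $D'$ be the complement of $K(\J, \Pi)$. Since $\J$ is proper and $\Pi \subseteq \J$, we have $D' \notin \Pi$. By (\ref{e1}), $D' \setminus D \in \Pi$, and $E \notin \J$ whenever $E \cap D' \notin \Pi$. So the sets $D'$ obtained in this way are dense modulo $\Pi$. As $\Pi$ is ccc, countably many of them are predense. Let $\cal{G}$ consist of the corresponding functions $g$.
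\end{proof}

In the measure case, let $m$ be the measure on $\Pow(\kappa)$ with null ideal $\I$ that satisfies $m(\varphi^{-1}[B]) = \mu(B)$. Let $\nu_x$ and $\nu_y$ be the distributions of $x$ and $y$ under $m$. Then $\Pi$ is the null ideal of $\nu = \nu_y \times \nu_x$, and we can say more.

\begin{lem}
\label{l43}
In the measure case, there is $g: \kappa \to \kappa$ such that $\alpha \mapsto (y_{\alpha}, x_{g(\alpha)})$ has distribution $\nu$.
\end{lem}

\begin{proof}
For a partial function $g$ from $\kappa$ to $\kappa$, put
$$\nu_g(E) = m(\{\alpha \in \dom(g): (y_{\alpha}, x_{g(\alpha)}) \in E\}).$$
Call $g$ admissible iff $\nu_g \leq \nu$. This property is preserved by increasing countable unions. So there is an admissible $g$ with no admissible extension whose domain has larger measure. It is enough to show that $P = \kappa \setminus \dom(g)$ is null.

Suppose not. Put $\nu' = \nu - \nu_g$, let $h$ be a Baire density of $\nu'$ with respect to $\nu$ and put $D = \{h > 0\}$. The first marginal of $\nu'$ is the distribution of $y \res P$, and it vanishes on $\{t: \nu_x(D_t) = 0\}$. So after removing a null set from $P$, we can apply Lemma \ref{l41} to get $g'$ and $z$. The measure $\nu_{g' \res P}$ is concentrated on $D$ and is absolutely continuous with respect to $\nu$. Hence it has a Baire density $h'$ with respect to $\nu'$. Choose $n \geq 1$ such that $P' = \{\alpha \in P: h'(z_{\alpha}) \leq n\}$ is positive. Then $\nu_{g' \res P'} \leq n \nu'$.

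By (B), there is $R \in [\lambda]^{\leq \theta}$ such that, almost everywhere, $z_{\alpha}$ and membership in $P'$ are Baire functions of $\varphi(\alpha) \res R$. By Fact \ref{f21}, we can choose $n$ coordinates in $\lambda \setminus R$. Let $P''$ be the set of $\alpha \in P'$ for which $\varphi(\alpha)$ is zero on all of them. Then $P''$ is positive and $\nu_{g' \res P''} \leq 2^{-n} n \nu' \leq \nu'$. So $g \cup (g' \res P'')$ is admissible, contrary to the choice of $g$.
\end{proof}

\textbf{Proof of Theorem \ref{t15}(2)}: By Clause (1), we may replace $\I$ by its restriction to any positive set. Prime ideals are supersaturated. So, using Maharam's theorem in the measure case, we can assume that $\Pow(\kappa)/\I \cong \bb{B}_{\lambda}$ for an infinite $\lambda$.

Let $\theta < \kappa$ be infinite and $A_i \in \I^+$ for $i < \theta$. Define $x_{\beta} \in 2^{\theta}$ by $x_{\beta}(i) = 1$ iff $\beta \in A_i$. It suffices to find a countable family $\cal{G}$ of functions from $\kappa$ to $\kappa$ such that for every $i < \theta$, the set $B_i = \bigcup_{g \in \cal{G}} g^{-1}[A_i]$ contains almost all $\alpha$. For then there is some $\alpha \in \bigcap_{i < \theta} B_i$, and $\{g(\alpha): g \in \cal{G}\}$ meets every $A_i$.

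In the measure case, choose $g_n$ by applying Lemma \ref{l43} with $y_{\alpha}$ coding $\langle x_{g_k(\alpha)}: k < n \rangle$. For each $i$, the sets $g_n^{-1}[A_i]$ are independent and have measure $m(A_i) > 0$. So $\cal{G} = \{g_n: n < \omega\}$ works.

In the category case, choose increasing sets $R_n \in [\lambda]^{\theta}$ and countable families $\cal{G}_n$ as follows. Given $R_n$, get $\cal{G}_n$ from Lemma \ref{l42} with $y_{\alpha} = \varphi(\alpha) \res R_n$. Then choose $R_{n+1}$ such that for all $g \in \cal{G}_n$ and $i < \theta$, $g^{-1}[A_i]$ agrees modulo $\I$ with the preimage under $\varphi$ of a Baire set supported on $R_{n+1}$. Put $\cal{G} = \bigcup_{n < \omega} \cal{G}_n$.

Suppose $\kappa \setminus B_i \in \I^+$. This set corresponds to a nonmeager Baire set supported on $\bigcup_{n < \omega} R_n$. So there are $n$ and a finite partial function $s$ from $R_n$ to $2$ such that $Q = \{\alpha: s \subseteq \varphi(\alpha)\}$ satisfies $Q \cap B_i \in \I$. The set $\{(u, v) \in 2^{R_n} \times 2^{\theta}: s \subseteq u \wedge v(i) = 1\}$ is not in the law $\Pi$ used at stage $n$, since $Q$ and $A_i$ are positive. Hence $Q \cap g^{-1}[A_i] \in \I^+$ for some $g \in \cal{G}_n$, which is a contradiction. \qed \\

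The antichain in the last proof is modelled on the one in \cite[Lemma 4.2(2)]{KR2}. \\

\textbf{Proof of Theorem \ref{t15}(3)}: Let $\bb{P} = \bigcup_{n < \omega} \bb{P}_n$, where no $\bb{P}_n$ contains an infinite antichain. The ideal generated by $\I$ has additivity $\kappa$ in $V^{\bb{P}}$. Working below a condition, suppose $\theta < \kappa$ and it is forced that $\name{A}_i$ is positive for this ideal for every $i < \theta$. For $q \in \bb{P}$, $i < \theta$ and $n < \omega$, define
$$B(q, i, n) = \{\alpha < \kappa: (\exists p \in \bb{P}_n)(p \leq q \wedge p \Vdash \alpha \in \name{A}_i)\}.$$
Since $q \Vdash \name{A}_i \subseteq \bigcup_{n < \omega} B(q, i, n)$, for all $q$ and $i$ there is $n$ with $B(q, i, n) \in \I^+$.

For $i < \theta$, $n < \omega$ and finite $F \subseteq \kappa$, choose if possible a condition $q_{i, n, F}$ that forces $F \cap \name{A}_i = \emptyset$ and for which $B_{i, n, F} = B(q_{i, n, F}, i, n)$ is positive. Using supersaturation $\omega$ times, construct a countable $X \subseteq \kappa$ that meets $B_{i, n, F}$ whenever $F \subseteq X$ and this set is defined.

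We claim that $X$ is forced to meet every $\name{A}_i$. Suppose $q \Vdash X \cap \name{A}_i = \emptyset$ and choose $n$ with $B(q, i, n) \in \I^+$. Then $q$ witnesses that $q_{i, n, F}$ is defined for every finite $F \subseteq X$. So we can recursively choose $\alpha_k \in X$ and $p_k \in \bb{P}_n$ such that, letting $F_k = \{\alpha_l: l < k\}$, we have $p_k \leq q_{i, n, F_k}$ and $p_k \Vdash \alpha_k \in \name{A}_i$. For $l < k$, $p_l$ forces $\alpha_l \in \name{A}_i$ while $p_k$ forces $\alpha_l \notin \name{A}_i$. So $\{p_k: k < \omega\}$ is an infinite antichain in $\bb{P}_n$, which is impossible. \qed \\

Clause (3) covers $\sigma$-bounded-cc forcings and Boolean algebras with a strictly positive finitely additive measure, since these are $\sigma$-finite-cc. The following questions remain open.

\begin{itemize}

\item[(1)] Do Clauses (2) and (3) of Theorem \ref{t12} hold for category? Theorem \ref{t31} gives genericity only for complete subalgebras of Cohen algebras.

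\item[(2)] Suppose $\kappa$ is atomlessly measurable. Is there an inner model $W$ with fewer than $\kappa$ reals such that every countable set of ordinals lies in a random extension of $W$?

\item[(3)] Suppose $\I$ is any $\kappa$-complete $\omega_1$-saturated ideal on $\kappa$. Must every family of fewer than $\kappa$ positive sets be met by one set of size $\aleph_1$? By \cite[Theorem 2.15]{KR2}, this holds for the ideal generated by a normal prime ideal in a ccc extension.

\end{itemize}

\end{document}
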